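\documentclass[letterpaper,12pt]{amsart}
\title[Three types of players]{Three-trade robust games with three types of players are weighted}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{knownTheorem}{Theorem}
\newtheorem*{openQuestion}{Question}
\newtheorem*{openConjecture}{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}

\begin{document}
\begin{abstract}
We prove that every $3$-trade robust simple game with three types of players is weighted, and that no bound on the length of the trades suffices for four types. This answers two questions of Freixas, Freixas and Kurz. We also disprove the conjecture of Hara, Takemura and Yoshida on Markov moves for multiple logistic regression. For three covariates and at least three trials in each cell, moves of length three are needed and suffice. For four covariates there is no bound.
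\end{abstract}
\maketitle

\section{Introduction}
A \emph{simple game} is a finite set of players with a family of \emph{winning} coalitions that is closed under supersets, contains the set of all players, and does not contain the empty set. The other coalitions are \emph{losing}. The game is \emph{weighted} if the players can be given non-negative weights so that a coalition wins exactly when its weight reaches a fixed quota. Two players have the same \emph{type} if interchanging them preserves the winning coalitions. The game is \emph{complete} if among any two players there is one who can replace the other without ever making a winning coalition lose.

A \emph{certificate of length $N$} consists of winning coalitions $X_1,\ldots,X_N$ and losing coalitions $Y_1,\ldots,Y_N$, with repetitions allowed, such that each player is in equally many of the $X_i$ as of the $Y_i$. The game is \emph{$k$-trade robust} if it has no certificate of length $N$ with $1\le N\le k$.

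\begin{knownTheorem}[Elgot \cite{El}, Chow \cite{Ch}, Taylor and Zwicker \cite{TZ1}]
A simple game is weighted if and only if it is $k$-trade robust for every $k$.
\end{knownTheorem}

No fixed $k$ works for all games, by examples of Gabelman \cite{Ga} and of Taylor and Zwicker \cite{TZ2}. The dependence on the number of players is studied in \cite{GS} and \cite{Pr}. With two types, the number of players does not matter.

\begin{knownTheorem}[Herranz \cite{He}; Freixas, Freixas and Kurz \cite{FFK}]
A $2$-trade robust simple game with at most two types of players is weighted.
\end{knownTheorem}

\begin{openQuestion}[{\cite[Questions 8.1 and 8.5]{FFK}}]
Is every $3$-trade robust complete simple game with three types weighted? For which $t$ is there, for every $k\ge2$, a complete simple game with $t$ types that is $k$-trade robust but not $(k+1)$-trade robust?
\end{openQuestion}

A special case of the first question is Conjecture 8.4 of \cite{FFK}. We answer both questions.

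\medskip
\noindent{\bf Theorem \ref{thm:games}.} \emph{Every $3$-trade robust simple game with at most three types is weighted. For all $t\ge4$ and $k\ge2$ there is a complete simple game with exactly $t$ types that is $k$-trade robust but not $(k+1)$-trade robust.}
\medskip

A closely related problem comes from exact tests for logistic regression with $m$ equally spaced covariates. The combinations of levels form a \emph{grid}
\[D=\{0,\ldots,J_1\}\times\cdots\times\{0,\ldots,J_m\},\]
and $n(p)\ge1$ trials are made in each cell $p\in D$. A \emph{table} is a function $x\colon D\to\mathbb Z$ with $0\le x\le n$, counting successes. Its \emph{fiber} is the set of tables with the same values of $\sum_p x(p)$ and $\sum_p x(p)p$. A \emph{move of length $k$} is a function
\[e_{a_1}+\cdots+e_{a_k}-e_{c_1}-\cdots-e_{c_k}\quad\text{with}\quad a_1+\cdots+a_k=c_1+\cdots+c_k,\]
where $e_p$ is the indicator function of $p$. The sampling method of Diaconis and Sturmfels \cite{DS} needs moves that \emph{connect} the fiber: any table in it can be reached from any other by adding moves, without leaving the fiber.

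\begin{knownTheorem}[Chen, Dinwoodie, Dobra and Huber \cite{CDDH} for $m=1$; Hara, Takemura and Yoshida \cite{HTY}]
For $m\le2$, the moves of length two connect every fiber.
\end{knownTheorem}

\begin{openConjecture}[\cite{HTY}]
The same is true for every $m$.
\end{openConjecture}

This and related problems are surveyed by Yoshida \cite{Yo}. Here too the behavior changes between three and four.

\medskip
\noindent{\bf Theorem \ref{thm:logistic}.} \emph{The conjecture is false for every $m\ge3$. If $m=3$ and $n\ge3$, then the moves of length at most three connect every fiber. If $m\ge4$ and $J\ge3$, then some fiber with $D=\{0,\ldots,J\}^m$ and $n\equiv J$ is not connected by the moves of length less than $J$.}
\medskip

The positive parts of both theorems follow from Theorem~\ref{thm:main}, a statement about real points in a three-dimensional box. For tables, we combine it with the distance reduction method of Takemura and Aoki \cite{TA}, and with the observation from \cite{HTY} that a move which cannot be applied to one of two tables can often be applied backwards to the other.

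\begin{remark}
Every $2$-trade robust game that is not weighted gives a counterexample to the conjecture, by the argument in Case A of Theorem~\ref{thm:logistic}. Counterexamples with many binary covariates could thus have been read off from \cite{Ga} or \cite{TZ2}.
\end{remark}

\begin{remark}
The hypothesis $n\ge3$ cannot simply be dropped: Example~\ref{ex:four} has $m=3$ and $n\equiv1$, and needs a move of length four. We do not determine whether the required length is bounded for three covariates when some cells have only one or two trials.
\end{remark}

\section{Trades and shortcuts}
A \emph{box} is a product of closed real intervals. The $k$-th coordinate of a point $p$ is written $p(k)$. Inequalities between points, also strict ones, are meant to hold in every coordinate.

\begin{definition}
A \emph{trade of length $N\ge1$} in a box is a pair of lists $A=(a_1,\ldots,a_N)$ and $C=(c_1,\ldots,c_N)$ of points in the box with the same sum. A \emph{shortcut of length $k$} is a point of the box that equals the sum of $k$ entries of one list minus the sum of $k-1$ entries of the other list.
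\end{definition}

Entries are distinguished by their positions. Two entries may be the same point, but a shortcut uses each entry at most once. A shortcut
\[p=a_1+\cdots+a_k-c_1-\cdots-c_{k-1}\]
splits the trade into the two trades
\begin{align}
&(a_1,\ldots,a_k),\quad(c_1,\ldots,c_{k-1},p),\label{eq:first}\\
&(p,a_{k+1},\ldots,a_N),\quad(c_k,\ldots,c_N).\label{eq:second}
\end{align}

A trade \emph{crosses} a subset $S$ of a grid $D$ if one of its lists is in $S$ and the other is in $D\setminus S$. Suppose that the players of a game are divided into classes of sizes $J_1,\ldots,J_m$, where the players of each class have the same type. The \emph{profile} of a coalition is the point of $D$ that counts its members in each class. It determines whether the coalition wins. The following fact is in \cite{FFK}.

\begin{proposition}\label{prop:lift}
The game has a certificate of length $N$ if and only if some trade of length $N$ crosses the set of winning profiles.
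\end{proposition}
\begin{proof}
The profiles of a certificate form such a trade. Conversely, let a trade be given. In each class, deal out the players in cyclic order to $N$ coalitions, one coalition after another, with the sizes prescribed by the first list. No coalition gets a player twice, and the number of times that a player is dealt depends only on the sum of the list. Doing the same for the second list gives a certificate.
\end{proof}

The next two propositions give the lower bounds.

\begin{proposition}\label{prop:three}
The grid $\{0,\ldots,3\}\times\{0,\ldots,4\}\times\{0,\ldots,5\}$ has a subset that is crossed by a trade of length three, but by no trade of length two.
\end{proposition}
\begin{proof}
Put $w=(20,15,12)$ and $c=(1,1,2)$, and let $S$ consist of the grid points $p\ne c$ with $w\cdot p\le60$. If $w\cdot p=60-r$, then
\[p(1)\equiv r\pmod 3,\qquad p(2)\equiv r\pmod 4,\qquad p(3)\equiv2r\pmod 5.\]
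It follows that the values $58$ and $61$ are not attained, and that $59$ is attained only at $c$. So two values of $w\cdot p$ on $S$ add up to $120$ or to at most $117$, while two values outside $S$ add up to $118$ or to at least $121$. Hence no trade of length two crosses $S$. The trade
\[(3,0,0)+(0,4,0)+(0,0,5)=c+c+(1,2,1)\]
crosses $S$.
\end{proof}

\begin{proposition}\label{prop:four}
Let $J\ge3$, and put
\[w=(J^2-J+1,\;J^2,\;J^2-J,\;J^2+1),\qquad q=J^3+J^2+1.\]
The points of $\{0,\ldots,J\}^4$ with $w\cdot p=q$ are the five points in the trade
\begin{equation}\label{eq:long}
\begin{split}
&(0,J,0,1)+(J,0,1,1)+(J-2)(0,1,J,1)\\
&\qquad=(1,0,0,J)+(J-1)(1,2,J-1,0)
\end{split}
\end{equation}
of length $J$. Every affine dependence among them with integer coefficients is an integer multiple of \eqref{eq:long}.
\end{proposition}
\begin{proof}
Write $p=(p_1,p_2,p_3,p_4)$. The equation $w\cdot p=q$ reads
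\[J^2(p_1+p_2+p_3+p_4)-J(p_1+p_3)+(p_1+p_4)=J^2(J+1)+1.\]
It holds if and only if there are integers $i,j$ with
\[p_1+p_4=1+iJ,\qquad p_1+p_3=i+jJ,\qquad p_1+p_2+p_3+p_4=J+1+j.\]
The bounds on the coordinates force $i\in\{0,1\}$, and then $j\in\{0,1\}$. The solutions are
\[
\begin{array}{c|cc}
 & j=0 & j=1\\ \hline
i=0 & (0,J,0,1) & (0,1,J,1),\ (1,2,J-1,0)\\
i=1 & (1,0,0,J) & (J,0,1,1).
\end{array}
\]
The map $p\mapsto(i,j)$ is affine. It sends the five points onto the vertices of a square and identifies two of them, so their affine span has dimension three. Their affine dependence is therefore unique up to a scalar. One checks \eqref{eq:long} directly, and one of its coefficients is $1$.
\end{proof}

\begin{proposition}\label{prop:frozen}
Let $w\in\mathbb R^m$ and $q\in\mathbb R$. Let $x$ be a table with $x(p)=n(p)$ when $w\cdot p>q$, and $x(p)=0$ when $w\cdot p<q$. Every table $y$ in the fiber of $x$ agrees with $x$ outside the hyperplane $w\cdot p=q$.
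\end{proposition}
\begin{proof}
The sum $\sum_p(x(p)-y(p))(w\cdot p-q)$ is zero and has no negative term.
\end{proof}

\begin{example}\label{ex:four}
Let $D=\{0,\ldots,17\}\times\{0,\ldots,11\}^2$ and $n\equiv1$. On the plane $(11,17,16)\cdot p=187$ we have $p(2)\equiv p(3)\pmod{11}$, so its grid points are
\[u=(1,0,11),\qquad v=(0,11,0),\qquad \ell_s=(17-3s,s,s)\quad\text{for }0\le s\le5.\]
A set of four of these points with sum $(29,13,13)$ contains both or neither of $u$ and $v$. It is therefore $\{u,v,\ell_0,\ell_2\}$ or $\{\ell_1,\ell_3,\ell_4,\ell_5\}$. By Proposition~\ref{prop:frozen}, there is a fiber with just two tables, and no move of length less than four joins them.
\end{example}

For the upper bound we work in the cube $[0,1]^3$. Trades and shortcuts are preserved when the coordinates are permuted, and when a coordinate $t$ is \emph{reflected} to $1-t$.

\begin{definition}
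A trade $(A,C)$ of length at least two in $[0,1]^3$ is \emph{blocked} if it has no shortcut of length two or three. Three entries $a_1,a_2,a_3$ of $A$ form a \emph{frame} around an entry $c$ of $C$ if
\[a_i(k)+a_j(k)<c(k)\le a_k(k)\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.\]
\end{definition}

For example, the unit vectors form a frame around their centroid. The \emph{bounding box} of a set is the smallest box containing it. We will often use that
\begin{equation}\label{eq:between}
\text{if $c(k)$ is weakly between $a(k)$ and $a'(k)$, then so is $a(k)+a'(k)-c(k)$.}
\end{equation}
In a blocked trade, no entry of $C$ is thus in the bounding box of two entries of $A$.

\section{Proof of the main theorem}
We show that blocked trades do not exist. The first four lemmas are about frames, and in them $(A,C)$ is a blocked trade of length $N$, and $c$ is an entry of $C$. The fifth lemma is about a single coordinate. When $i,j,k$ occur together, they are $1,2,3$ in some order.

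\begin{lemma}\label{lem:frame}
If $c$ is in the bounding box of a set of entries of $A$, then three of these entries form a frame around $c$ after reflecting and permuting coordinates.
\end{lemma}
\begin{proof}
Pass to a minimal subset with $c$ in its bounding box. By \eqref{eq:between} it has at least three entries. By minimality, each entry has a coordinate in which all the other entries are strictly on one side of $c$, while it is not. Two entries cannot have the same such coordinate: a third entry shows that the side would be the same, and then both would be on it. So there are exactly three entries. Reflect and permute so that $a_i(k),a_j(k)<c(k)\le a_k(k)$.

By \eqref{eq:between}, coordinates $i$ and $j$ of $a_i+a_j-c$ are in $[0,1]$. Coordinate $k$ is less than $1$. Since the point is not a shortcut, that coordinate is negative.
\end{proof}

\begin{lemma}\label{lem:above}
Let $a_1,a_2,a_3$ be a frame around $c$, and let $d$ be another entry of $C$. There are $i\ne j$ with $c+d>a_i+a_j$ and $c(j)+d(j)>1$.
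\end{lemma}
\begin{proof}
Put $s=c+d$. By the frame inequalities, all coordinates of $a_1+a_2+a_3-s$ are less than $1$. This point is not a shortcut, so
\[s(i)>a_1(i)+a_2(i)+a_3(i)\]
for some $i$. Then $s-a_i$ is positive in coordinate $i$, and the frame inequalities make it positive in the other two. Its coordinate $i$ is at most $d(i)\le1$. It is not a shortcut either, so for some $j\ne i$,
\[s(j)>1+a_i(j)\ge a_i(j)+a_j(j).\]
In the last coordinate, $s(k)\ge c(k)>a_i(k)+a_j(k)$.
\end{proof}

\begin{lemma}\label{lem:top}
If there is a frame around $c$, then no entry $a_0$ of $A$ satisfies $a_0\ge c$.
\end{lemma}
\begin{proof}
Suppose that $a_0\ge c$. Then $a_0$ is not in the frame $a_1,a_2,a_3$. Choose another entry $d$ of $C$, and put $s=c+d$. By \eqref{eq:between}, the point $a_0+a_k-c$ can leave the cube only in coordinate $k$, and there it is non-negative. Hence
\begin{equation}\label{eq:top}
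a_0(k)+a_k(k)>1+c(k)\ge s(k)\qquad\text{for }k=1,2,3.
\end{equation}
By Lemma~\ref{lem:above}, we may number the coordinates so that $s>a_1+a_2$ and $s(2)>1$. We now use, one after another, that four points are not shortcuts.
\begin{itemize}
\item[(i)] The point $a_0+a_1+a_2-s$ is less than $a_0$, and by \eqref{eq:top} it is positive in coordinates $1$ and $2$. So it is negative in coordinate $3$, and $s(3)>a_0(3)$.
\item[(ii)] The point $s-a_0$ is at most $d$, and it is positive in coordinates $2$ and $3$. So $s(1)<a_0(1)\le1$.
\item[(iii)] The point $s-a_2$ is positive. Its first coordinate is less than $1$, and its second is at most $d(2)$. So $s(3)>1+a_2(3)$.
\item[(iv)] The point $s-a_3$ is positive, by (iii) and the frame inequalities. Its first coordinate is less than $1$, and its third is at most $d(3)$. So $s(2)>1+a_3(2)$.
\end{itemize}
The frame inequality in coordinate $1$, together with (iii) and (iv), gives $s>a_2+a_3$. Thus $a_0+a_2+a_3-s<a_0$. This point is positive in coordinate $1$ by (ii), and in the other two by \eqref{eq:top}. It is a shortcut, a contradiction.
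\end{proof}

The next lemma uses that $A$ and $C$ have the same sum. It also uses the lemma of Knaster, Kuratowski and Mazurkiewicz \cite{KKM} for the triangle
\[\Delta=\{w\in\mathbb R^3\mid w\ge0,\ w(1)+w(2)+w(3)=1\}.\]
It says that closed sets $F_1,F_2,F_3\subseteq\Delta$ have a common point if every $w\in\Delta$ belongs to some $F_k$ with $w(k)>0$.

\begin{lemma}\label{lem:hull}
If there is a frame around $c$, then no point $p\in\conv(A)$ satisfies $p\ge c$.
\end{lemma}
\begin{proof}
For an entry $a$ of $A$, let $T(a)=\{k\mid a(k)\ge c(k)\}$. By Lemma~\ref{lem:top}, this set is not $\{1,2,3\}$. It is not $\{i,j\}$, since $c$ would then be in the bounding box of $a$ and the frame entry $a_k$. So it has at most one element. Let $A_k$ be the set of entries with $T(a)=\{k\}$.

Suppose that $p$ exists. For $w\in\Delta$, let $M(w)$ be the maximum of $w\cdot a$ over $A$. Then
\[M(w)\ge w\cdot p\ge w\cdot c.\]
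Let $F_k$ be the closed set of those $w$ for which the maximum is attained in $A_k$. If $a$ attains the maximum, then $w\cdot a\ge w\cdot c$, so some $k\in T(a)$ has $w(k)>0$. For this $k$ we have $w\in F_k$. Hence there is a point $w\in F_1\cap F_2\cap F_3$. Put $M=M(w)$, and choose $b_k\in A_k$ with $w\cdot b_k=M$.

By \eqref{eq:between}, the point $b_i+b_j-c$ can leave the cube only by being negative in coordinate $k$. So $b_1,b_2,b_3$ is a frame around $c$. Lemma~\ref{lem:above} gives
\[w\cdot c+w\cdot d>2M\]
for every other entry $d$ of $C$. Since $w\cdot c\le M$, each of these entries also has $w\cdot d>M$. The sum of $w$ over $C$ is therefore more than $NM$, while its sum over $A$ is at most $NM$. This is impossible in a trade.
\end{proof}

It remains to find a frame that contradicts Lemma~\ref{lem:hull}. It will come from a relation
\begin{equation}\label{eq:relation}
\lambda_1a_1+\lambda_2a_2+\lambda_3a_3=\mu c+\nu d,
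\end{equation}
where $\lambda_i\ge0$, $\mu\ge\nu>0$ and $\lambda_1+\lambda_2+\lambda_3=\mu+\nu=1$. The index $i$ is \emph{heavy} if $\lambda_i>\nu$, and \emph{light} otherwise. Put
\[X_i=c+d-a_i,\qquad U_{ij}=a_i+a_j-c,\qquad Y=a_1+a_2+a_3-c-d.\]
A real number \emph{fails} if it is not in $[0,1]$.

\begin{lemma}\label{lem:line}
Let the numbers $a_1,a_2,a_3,c,d\in[0,1]$ satisfy \eqref{eq:relation}, and assume that $\lambda_1,\lambda_2,\lambda_3\le\mu$.
\begin{itemize}
\item[(a)] If $i$ is heavy, then $U_{ij}$ and $U_{ik}$ do not both fail.
\item[(b)] If $i$ is heavy and $k$ is light, then $X_i$ and $U_{ij}$ do not both fail.
\item[(c)] If $k$ is light, then $X_i$ and $X_j$ do not both fail.
\item[(d)] If $j$ and $k$ are light and $Y$ fails, then none of $X_i,U_{ij},U_{ik}$ fails.
\item[(e)] Suppose that $a_1,a_2,a_3$ are strictly on the same side of $c$. Then $X_i$ does not fail if $i$ is heavy, and $U_{ij}$ does not fail if $i$ and $j$ are heavy.
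\end{itemize}
\end{lemma}
\begin{proof}
Let $L$ and $R$ be the left and right sides of \eqref{eq:relation}. Note that
\[R=\nu(c+d)+(\mu-\nu)c,\]
and that $\lambda_j+\lambda_k<\mu$ when $i$ is heavy. Reflection exchanges the two ways to fail, so in each part we may choose one of them.

(a) Suppose that both fail, with $U_{ij}<0$. Then $a_i<c$, so $U_{ik}<1$, and hence $U_{ik}<0$. This gives the contradiction
\[L\le\mu\bigl(a_i+\max(a_j,a_k)\bigr)<\mu c\le R.\]

(b) Suppose that both fail, with $X_i>1$. Then $c>a_i$, so $U_{ij}<1$, and hence $c>a_i+a_j$. This gives the contradiction
\begin{align*}
R&>\nu(1+a_i)+(\mu-\nu)(a_i+a_j)=\mu a_i+\mu a_j+\nu(1-a_j)\\
&\ge\lambda_ia_i+(\lambda_j+\lambda_k)a_j+\lambda_k(1-a_j)\ge L.
\end{align*}

(c) Suppose that both fail, with $X_i>1$. Then $c+d>1$, so $X_j>0$, and hence $X_j>1$. With $b=\max(a_i,a_j)$ we have $c+d>1+b$ and $c>b$. This gives the contradiction
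\[R>\nu(1+b)+(\mu-\nu)b=b+\nu(1-b)\ge b+\lambda_k(1-b)\ge L.\]

(d) Let $Y<0$, so that $c+d>a_1+a_2+a_3$. If $c\ge a_i$, then
\[R>\mu a_i+\nu(a_j+a_k)\ge L.\]
Hence $c<a_i$. It follows that $X_i$, $U_{ij}$ and $U_{ik}$ are all between $0$ and $d$.

(e) Let $a_1,a_2,a_3<c$, so that $X_i>0$ and $U_{ij}<1$. If $i$ is heavy and $X_i>1$, then $d>a_i$ and
\[L\le\lambda_ia_i+(1-\lambda_i)c\le\nu a_i+\mu c<R.\]
If $i$ and $j$ are heavy and $U_{ij}<0$, then
\[L\le\max(\lambda_i,\lambda_j)(a_i+a_j)+\lambda_ka_k<\bigl(1-\min(\lambda_i,\lambda_j)\bigr)c\le\mu c\le R.\]
Both contradict $L=R$.
\end{proof}

\begin{theorem}\label{thm:main}
Every trade of length at least two in a box in $\mathbb R^m$, with $m\le3$, has a shortcut of length two or three.
\end{theorem}
\begin{proof}
A coordinate that is constant on the trade has the same value on every possible shortcut. So we may delete or add such coordinates and rescale, and assume that the box is $[0,1]^3$. If the trade has length two or three, then each of its entries is a shortcut of that length. Suppose that $(A,C)$ is a blocked trade of length $N\ge4$.

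The five linear equations
\[\sum_r\lambda_r=1,\qquad\sum_r\mu_r=1,\qquad\sum_r\lambda_ra_r=\sum_r\mu_rc_r\]
have the non-negative solution $\lambda_r=\mu_r=1/N$. So they have a non-negative solution with at most five non-zero variables. After exchanging $A$ and $C$ if needed, at most two of the $\mu_r$ are non-zero.

\textsc{Case A.} One of the $\mu_r$ is non-zero.

An entry $c$ of $C$ is then in $\conv(A)$. Lemma~\ref{lem:frame} gives a frame around $c$, and $p=c$ contradicts Lemma~\ref{lem:hull}.

\textsc{Case B.} Two of the $\mu_r$ are non-zero.

There is a relation \eqref{eq:relation} between three entries of $A$ and two entries of $C$. Order it so that $\lambda_1\ge\lambda_2\ge\lambda_3\ge0$. The relation gives the affine combinations
\begin{align*}
X_1&=\Bigl(1-\frac{\mu}{\lambda_1}\Bigr)c+\Bigl(1-\frac{\nu}{\lambda_1}\Bigr)d+\frac{\lambda_2}{\lambda_1}a_2+\frac{\lambda_3}{\lambda_1}a_3,\\
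Y&=\Bigl(\frac{\mu}{\nu}-1\Bigr)c+\sum_{r=1}^3\Bigl(1-\frac{\lambda_r}{\nu}\Bigr)a_r.
\end{align*}
The first is convex if $\lambda_1\ge\mu$, and the second is convex if $\lambda_1\le\nu$. Neither point is in the cube, so $\nu<\lambda_1<\mu$. Thus $1$ is heavy, and Lemma~\ref{lem:line} applies to each coordinate. Since the trade is blocked, each of the points $X_i,U_{ij},Y$ fails in some coordinate.

\textsc{Case B.1.} The indices $2$ and $3$ are light.

By parts (a), (b) and (d) of Lemma~\ref{lem:line}, no two of the four points $X_1,U_{12},U_{13},Y$ fail in the same coordinate. But there are only three coordinates.

\textsc{Case B.2.} The index $2$ is heavy.

If $3$ is heavy, consider the points $U_{12},U_{13},U_{23}$. If $3$ is light, consider $X_1,X_2,U_{12}$. No two of the three points fail in the same coordinate, by (a) in the first case and by (b) and (c) in the second. So in every coordinate one of them fails. By (e), the point $c$ is in the bounding box of $a_1,a_2,a_3$, and by Lemma~\ref{lem:frame} we may assume that they form a frame around $c$.

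Lemma~\ref{lem:above} gives $c+d>a_i+a_j$ for some $i\ne j$. With \eqref{eq:relation} this yields
\begin{equation}\label{eq:below}
(\mu-\nu)c<(\lambda_i-\nu)a_i+(\lambda_j-\nu)a_j+\lambda_ka_k.
\end{equation}
The coefficients on the right add up to $\mu-\nu>0$, so
\[0<(\lambda_i-\nu)(a_i-c)+(\lambda_j-\nu)(a_j-c)+\lambda_k(a_k-c).\]
This inequality is symmetric in $i$ and $j$, and one of them is heavy, say $i$. In coordinate $j$, the first and last terms are at most zero, and $a_j(j)\ge c(j)$. Hence $\lambda_j>\nu$. Dividing \eqref{eq:below} by $\mu-\nu$ now gives a point $p\in\conv(A)$ with $p>c$. This contradicts Lemma~\ref{lem:hull}.
\end{proof}

\begin{theorem}\label{thm:games}
Every $3$-trade robust simple game with at most three types is weighted. For all $t\ge4$ and $k\ge2$ there is a complete simple game with exactly $t$ types that is $k$-trade robust but not $(k+1)$-trade robust.
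\end{theorem}
\begin{proof}
Consider a game with at most three types that is not weighted. It has a certificate, so by Proposition~\ref{prop:lift} some trade crosses the set $S$ of winning profiles. Take a shortest such trade, and suppose that its length is at least four. By Theorem~\ref{thm:main} it has a shortcut $p$ of length two or three in the box spanned by the grid. The point $p$ is integral, so it is a profile. Name the lists so that $p$ gives the trades \eqref{eq:first} and \eqref{eq:second}. If $p$ is on the same side of the partition $S,D\setminus S$ as the entries of $C$, then \eqref{eq:first} crosses $S$. Otherwise \eqref{eq:second} does. Both are shorter, a contradiction. By Proposition~\ref{prop:lift}, the game is not $3$-trade robust.

For the second statement, use Proposition~\ref{prop:four} with $J=k+1$, and take four classes of $J$ players. Let a profile $p$ win if $w\cdot p>q$, or if it is one of the two points on the right side of \eqref{eq:long}. Since $w>0$, this is a simple game. Winning profiles have $w\cdot p\ge q$ and losing profiles have $w\cdot p\le q$, so a trade crossing the winning profiles lies in the hyperplane. These trades are therefore the positive multiples of \eqref{eq:long}. The shortest certificate has length $k+1$, and the game has at most four types.

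The number of types of a non-weighted game can be raised by one as follows. If no player is in all winning coalitions, add a new player, and let a coalition win when it contains both the new player and an old winning coalition. If some player is in all winning coalitions, then no player wins alone, since the game would be a dictatorship and hence weighted. In that case add a new player, and let a coalition win when it contains the new player or an old winning coalition. Either way the new player has a new type, and the types of the old players are unchanged. In a certificate, the new player is in all coalitions in the first construction and in none in the second, so the lengths of the certificates are unchanged. Repeat until there are $t$ types.

Finally, a game that is not complete has players $u,v$ and coalitions $P,Q$ without them, such that $P\cup\{u\}$ and $Q\cup\{v\}$ win while $P\cup\{v\}$ and $Q\cup\{u\}$ lose. This is a certificate of length two. So the game constructed is complete.
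\end{proof}

\begin{theorem}\label{thm:logistic}
The conjecture of Hara, Takemura and Yoshida is false for every $m\ge3$. If $m=3$ and $n\ge3$, then the moves of length at most three connect every fiber. If $m\ge4$ and $J\ge3$, then some fiber with $D=\{0,\ldots,J\}^m$ and $n\equiv J$ is not connected by the moves of length less than $J$.
\end{theorem}
\begin{proof}
We treat three covariates first.

\textsc{Case A.} Let $m=3$.

Take $S$ from Proposition~\ref{prop:three} and $n\equiv3$. Let $x$ be $3$ on $S$ and $0$ elsewhere. A non-zero move of length two has no cancellation, so it can be added to $x$ only if it comes from a trade crossing $S$. There is no such move. The trade of length three gives another table in the fiber, so the conjecture fails.

Now let $D$ be any grid with $m=3$, let $n\ge3$, and let $x\ne y$ be tables in the same fiber. Put $z=y-x$. We find a move of length at most three that can be applied to one of the tables and decreases $\|z\|_1$. Connectivity then follows by induction.

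Call a trade $(A,C)$ \emph{admissible} if $z$ is positive on the entries of $A$, negative on the entries of $C$, and each cell $u$ with $|z(u)|\le2$ occurs at most $|z(u)|$ times. The other cells may be repeated freely. The positive and negative parts of $z$ form an admissible trade. Take a shortest one. Its lists have no point in common, so its length is at least two. By Theorem~\ref{thm:main}, after exchanging $x$ and $y$ if needed, it has a shortcut
\[p=a_1+\cdots+a_k-c_1-\cdots-c_{k-1}\in D,\qquad k\in\{2,3\}.\]
We have $z(p)\le2$, since otherwise \eqref{eq:second} would be a shorter admissible trade. Put
\[h=e_{a_1}+\cdots+e_{a_k}-e_{c_1}-\cdots-e_{c_{k-1}}.\]
No cell occurs more than three times in $h$, so by admissibility $h(u)$ is between $0$ and $z(u)$ for all $u$. Thus $x+h$ and $y-h$ are tables. Their difference at $p$ satisfies
\[(y-h)(p)-(x+h)(p)=z(p)-2h(p)\le2<n(p).\]
Indeed, if $z(p)\ge0$, then $z(p)-2h(p)\le z(p)\le2$. If $z(p)<0$, then $z(p)-2h(p)\le-h(p)\le k-1$.

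It follows that $(x+h)(p)>0$ or $(y-h)(p)<n(p)$. In the first case the move $h-e_p$ can be added to $x$, and in the second it can be subtracted from $y$. The new difference is $z-h+e_p$, and its norm is at most $\|z\|_1-(2k-1)+1\le\|z\|_1-2$.

\textsc{Case B.} Let $m\ge4$.

For $m=4$, take $w$ and $q$ from Proposition~\ref{prop:four}. Let $x$ be $J$ where $w\cdot p>q$ and $0$ where $w\cdot p<q$. On the hyperplane, let it count the points on the left side of \eqref{eq:long}. The right side gives another table in the fiber. By Propositions~\ref{prop:four} and \ref{prop:frozen}, any two tables in this fiber differ by a multiple of \eqref{eq:long}. So no two of them are joined by a move of length less than $J$, and in particular the conjecture fails.

For $m>4$, extend $x$ by zero to the cells where one of the last $m-4$ coordinates is positive. These coordinates of $\sum_px(p)p$ are zero, so every table in the fiber vanishes on the new cells, and the same argument applies.
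\end{proof}

\begin{remark}
Theorem~\ref{thm:main} does not require the box to have integral vertices. It therefore shows that the homogeneous toric ideal of the lattice points in any real parallelepiped in $\mathbb R^3$ is generated in degree at most three. A binomial in the ideal is a trade, its shortcuts are lattice points, and after the move \eqref{eq:first} its two monomials have a common variable.
\end{remark}

\end{document}
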